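\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Ms{\mathcal{M}_s}
\def\SK{\mathbb{S}}

\title[Principal value integrals: a short proof]{A short proof of the Jaye--Merch\'an theorem on the existence of principal values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a measure in $\R^d$ with $s$-power growth, and let $T$ be an $s$-dimensional Calder\'on--Zygmund operator with odd kernel that is bounded in $L^2(\mu)$. Jaye and Merch\'an proved that $T$ exists in principal value if, at small scales, $\mu$ is close in transportation distance to a suitable class of symmetric measures.

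We give a short proof of this theorem, which also removes its reflection symmetry assumption. We write the singular integral as a series over dyadic scales, and show that this series converges almost everywhere as soon as its terms tend to zero almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of a theorem of Jaye and Merch\'an \cite{JM2}, which describes when the $L^2$ boundedness of a Calder\'on--Zygmund operator (CZO) can be upgraded to the existence of principal values. We use the same kernels as they do.

\begin{definition}\label{CZdef}
Let $s\in(0,d)$. An $s$-dimensional Calder\'on--Zygmund kernel is an odd map $K:\R^d\setminus\{0\}\to\C^d$ such that, for some $C_K>0$,
\[
|K(x)|\le \frac{C_K}{|x|^s},\qquad
|K(x)-K(x')|\le \frac{C_K|x-x'|}{|x|^{s+1}}\quad\text{if } |x-x'|\le \frac{|x|}{2}.
\]
\end{definition}

Write $\Ms$ for the class of (non-negative Borel) measures with $\mu(B(x,r))\le r^s$ for all $x\in\R^d$ and $r>0$, and put
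\[
T_r\sigma(x)=\int_{|x-y|>r}K(x-y)\,d\sigma(y).
\]
Given $\mu\in\Ms$, the CZO $T$ is \emph{bounded in $L^2(\mu)$} if the maps $f\mapsto T_r(f\mu)$ are bounded in $L^2(\mu)$ uniformly in $r>0$.\footnote{By Fatou's lemma, truncating to $|x-y|\ge r$ gives the same notion.} It \emph{exists in principal value} if, for each finite complex measure $\sigma$,
\begin{equation}\label{PV}
\lim_{r\to0}T_r\sigma(x)\ \text{ exists for $\mu$-almost every } x\in\R^d.
\end{equation}

The first property does not imply the second. Counterexamples were found by David \cite{Dav} and Chousionis \cite{Ch}, and by Jaye and Nazarov \cite{JN} for a Huovinen kernel $z^k/|z|^{k+1}$. Mattila and Verdera \cite{MV} proved that the implication does hold when $\mu$ has zero $s$-density. Jaye and Merch\'an \cite[Theorem 3.4]{JM2} replaced zero density by the decay of the transportation distance from $\mu$ to a class of symmetric measures. The class is required to have small boundaries and nearby points of reflection symmetry. Their condition is necessary as well as sufficient for the Riesz and Huovinen transforms.

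\subsection{A criterion for the existence of principal values}
We obtain their theorem from a statement that involves no geometry. Set
\[
\omega_\mu(x,r)=\sup_{r\le a\le b\le 2r}\Bigl|\int_{a<|x-y|\le b}K(x-y)\,d\mu(y)\Bigr|.
\]

\begin{thm}\label{criterion}
Let $\mu\in\Ms$, and let $T$ be bounded in $L^2(\mu)$. Then $T$ exists in principal value if and only if
\begin{equation}\label{osc}
\lim_{r\to0}\omega_\mu(x,r)=0\ \text{ for $\mu$-almost every } x\in\R^d.
\end{equation}
\end{thm}

The transportation hypothesis gives \eqref{osc} directly (Lemma \ref{transport}), and reflection symmetry is never used. The resulting Theorem \ref{GenThm} contains \cite[Theorem 3.4]{JM2}.

\subsection{Relation to earlier work}
Several ingredients are borrowed. Comparing truncated integrals with averages of a weak limit is the strategy of Mattila and Verdera \cite{MV}, and it is also the strategy of \cite{JM2}. Both papers exploit the antisymmetry of $K$, and both pass to doubling scales in the manner of David and Mattila \cite{DM}. Condition \eqref{osc} is a sharply truncated relative of the \emph{small local action} property of \cite{JM1}. The test functions in Lemma \ref{transport} are of the kind used in \cite{JM1} and \cite[Sections 7--8]{JM2}.

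The saving comes from the treatment of the scales comparable to the radius of the averaging ball. In \cite{JM2}, double integrals against $\mu\times\mu$ at these scales are compared with double integrals against a symmetric measure. That comparison calls for doubling estimates inherited from the symmetric measure, a dichotomy between small density and reflection symmetry, and a change of centre. Here the contribution of each such scale tends to zero pointwise, and the Lebesgue differentiation theorem shows that its averages do too. This device is modelled on Hunt's lemma for conditional expectations \cite{Hunt}. A related use of density points appears in the blow-up argument of \cite{JM1}.

\section{Preliminaries and Notation}\label{prem}

\begin{itemize}
\item Measures are locally finite, balls are open, $t_+=\max\{t,0\}$, and $K(0)=0$.
\item We fix a smooth function $\varphi:[0,\infty)\to[0,\infty)$ that equals $1$ on $[0,3]$ and vanishes on $[4,\infty)$.
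\item $A\lesssim B$ means $A\le CB$, with $C$ depending only on $d$, $s$, $C_K$ and $\varphi$.
\item The kernel $K$ is locally Lipschitz away from $0$, with $|\nabla K(z)|\lesssim|z|^{-s-1}$ almost everywhere. So if $\psi:[0,\infty)\to[0,1]$ is Lipschitz and vanishes on $[0,\rho]$, the product rule gives
\begin{equation}\label{product}
\bigl\|K\,\psi(|\cdot|)\bigr\|_{\Lip}\lesssim \rho^{-s-1}+\rho^{-s}\|\psi\|_{\Lip}.
\end{equation}
\item A point $x\in\supp(\mu)$ is a \emph{Lebesgue point} of $g\in L^1(\mu)$ if
\[
\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|g-g(x)|\,d\mu=0.
\]
For any measure $\mu$ in $\R^d$, $\mu$-almost every point is a Lebesgue point of $g$; see \cite[Chapter 2]{Mbook}.
\end{itemize}

We quote one result from Calder\'on--Zygmund theory, the weak type inequality of Nazarov, Treil and Volberg \cite{NTV} (see \cite[Chapter 2]{Tbook} for the version with measures). As in \cite{JM2}, it serves to pass from $\sigma=\mu$ to general $\sigma$ in \eqref{PV}. We use it nowhere else.

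\begin{thm}\label{weaktype}
If $\mu\in\Ms$ and $T$ is bounded in $L^2(\mu)$, then there is $C_1>0$ such that, for all finite complex measures $\sigma$ and all $\lambda>0$,
\[
\mu\Bigl(\Bigl\{x:\sup_{r>0}|T_r\sigma(x)|>\lambda\Bigr\}\Bigr)\le \frac{C_1}{\lambda}\,|\sigma|(\R^d).
\]
\end{thm}

\section{The general theorem}\label{genthmsec}

\subsection{Symmetric points and transportation numbers}
The following notion goes back to Mattila \cite{M}.

\begin{definition}
A point $x$ is a \emph{symmetric point} of a measure $\nu$, written $x\in\mathcal S(\nu)$, if
\[
\int_{B(x,r)}K(x-y)|x-y|^s\,d\nu(y)=0\quad\text{for all } r>0.
\]
The measure $\nu$ is \emph{symmetric} if $\supp(\nu)\subset\mathcal S(\nu)$.
\end{definition}

We compare $\mu$ with a collection of measures $\SK$, on which we place one condition.

\begin{assump}[Small boundaries]\label{SB}
There is a function $\beta:(0,1]\to(0,\infty)$ with $\lim_{\tau\to0}\beta(\tau)=0$ such that
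\[
\nu\bigl(B(x,(1+\tau)r)\setminus B(x,r)\bigr)\le\beta(\tau)\,\nu(B(x,r))
\]
whenever $\nu\in\SK$, $\tau\in(0,1]$, and $B(x,r/2)$ meets $\supp(\nu)$.
\end{assump}

The transportation numbers are those of \cite{JM2}, which are variants of Tolsa's \cite{To}. Suppose that $\supp(\nu)$ meets $B(x,r/8)$. Put $\varphi_{x,r}=\varphi(|\cdot-x|/r)$ and $c_{\mu,\nu}=\int\varphi_{x,r}\,d\mu\big/\int\varphi_{x,r}\,d\nu$, and define
\[
\alpha_{\mu,\nu}(B(x,r))=\sup_f\Bigl|\frac1{r^s}\int\varphi_{x,r}\,f\,d(\mu-c_{\mu,\nu}\nu)\Bigr|.
\]
The supremum is over all $f$ compactly supported in $B(x,4r)$ with $\|f\|_{\Lip}\le1/r$. Then set
\[
\alpha_{\mu,\SK}(B(x,r))=\inf_{\substack{\nu\in\SK,\ x\in\mathcal S(\nu)\\ \supp(\nu)\cap B(x,r/8)\ne\varnothing}}\alpha_{\mu,\nu}(B(x,r)).
\]

\begin{thm}\label{GenThm}
Let $\SK$ satisfy Assumption \ref{SB}, let $\mu\in\Ms$, and let $T$ be bounded in $L^2(\mu)$. If
\[
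\lim_{r\to0}\alpha_{\mu,\SK}(B(x,r))=0\ \text{ for $\mu$-almost every } x\in\R^d,
\]
then \eqref{PV} holds for every finite complex measure $\sigma$.
\end{thm}

\begin{remark}
Theorem 3.4 of \cite{JM2} is the special case in which $\beta(\tau)=C_{\mathrm{sb}}\tau$ and the members of $\SK$ are symmetric, belong to $\Ms$, and have nearby points of reflection symmetry. Remark 3.5 there asks whether the small boundaries and reflection symmetry assumptions are needed. The second is not. For the first, see Remark \ref{smooth}.
\end{remark}

\subsection{Scheme of proof}
Section \ref{reduction} recalls the reduction to $\sigma=\mu$. In Section \ref{estA} we bound $\omega_\mu$ by the transportation number. Section \ref{series} contains the main step, a convergence result for series over dyadic scales. The pieces are assembled in Section \ref{gluing}.

\section{Main applications}\label{applications}

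We first check that the three applications in \cite{JM2} are covered. In each, $\mu\in\Ms$ and $T$ is bounded in $L^2(\mu)$.

\subsection{Zero density}
Since $\omega_\mu(x,r)\lesssim r^{-s}\mu(B(x,3r))$, Theorem \ref{criterion} shows that $T$ exists in principal value if $\mu$ has zero $s$-density almost everywhere. This is the Mattila--Verdera theorem.

\subsection{Planes}
Let $s$ be an integer, and let $\SK$ consist of the restrictions of $\mathcal H^s$ to affine $s$-planes. Each point of a plane is a symmetric point, because $K$ is odd. A plane at distance $h<r/2$ from $x$ gives $B(x,r)$ a mass proportional to $(r^2-h^2)^{s/2}$, so Assumption \ref{SB} holds with $\beta(\tau)=(1+4\tau)^{s/2}-1$. Hence $T$ exists in principal value if, for $\mu$-almost every $x$, the transportation distance from $\mu$ to the planes through $x$ tends to zero. This is \cite[Theorem 1.4]{JM2}.

\subsection{The Huovinen kernels}
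Let $s=1$ and $K(z)=z^k/|z|^{k+1}$ in $\C$, with $k$ odd. Let $\SK$ consist of the \emph{spike measures}: length measure on $m$ concurrent lines at equal angles, where $m$ divides $k$.

Every point $x$ in the support of a spike is a symmetric point, as is known from \cite{H,JM1}. Indeed, after a rigid motion, $x$ is real and the lines are $\zeta\R$ with $\zeta^m=1$. Since $\zeta^k=1$, the line $\zeta\R$ contributes $G(\operatorname{Im}(x\bar\zeta))$ to the defining integral, where
\[
G(h)=\int_{\{t\in\R:\,|t+ih|<r\}}\Bigl(\frac{t+ih}{|t+ih|}\Bigr)^k dt.
\]
The function $G$ is odd, so the contributions of $\zeta$ and $\bar\zeta$ cancel.

A line meets $B(x,(1+\tau)r)\setminus B(x,r)$ in length at most $2\sqrt{3\tau}\,r$. A line through $B(x,r/2)$ meets $B(x,r)$ in length at least $\sqrt3\,r$. So Assumption \ref{SB} holds with $\beta(\tau)=2k\sqrt\tau$.\footnote{For $k\ge3$ the linear bound stated in \cite{JM2} fails for spikes, as one line can be tangent to $\partial B(x,r)$ while another passes through $x$. This is why we allow a general $\beta$.} Hence $T$ exists in principal value if, for $\mu$-almost every $x$, the transportation distance from $\mu$ to the spikes through $x$ tends to zero. This is the sufficiency in \cite[Theorem 1.7]{JM2}. The necessity is a result of \cite{JM1}, and we do not reprove it.

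\section{Reduction to the case $\sigma=\mu$}\label{reduction}

The next lemma is standard (cf.\ \cite[Section 8.2.1]{Tbook}).

\begin{lemma}\label{reduce}
Let $\mu\in\Ms$ be finite, and let $T$ be bounded in $L^2(\mu)$. If \eqref{PV} holds for $\sigma=\mu$, then it holds for every finite complex measure $\sigma$.
\end{lemma}

\begin{proof}
The measures satisfying \eqref{PV} form a linear space $V$, which is closed in the total variation norm by Theorem \ref{weaktype}. If $g$ is bounded and Lipschitz, then $g\mu\in V$, because
\[
T_r(g\mu)(x)=g(x)T_r\mu(x)+\int_{|x-y|>r}K(x-y)(g(y)-g(x))\,d\mu(y),
\]
and the last integrand is in $L^1(\mu)$ by the growth bound. A measure carried by a compact $\mu$-null set $E$ also belongs to $V$, since for $x\notin E$ its truncated integrals are constant for small $r$. By the Lebesgue decomposition and inner regularity, measures of these two kinds span a dense subspace.
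\end{proof}

\section{The basic estimate for measures with small transportation number}\label{estA}

\begin{lemma}\label{transport}
Let $\mu\in\Ms$, and let $\SK$ satisfy Assumption \ref{SB}. For all $x\in\R^d$, $r>0$ and $\tau\in(0,1/8]$,
\[
\omega_\mu(x,r)\lesssim\beta(8\tau)+\frac{\alpha_{\mu,\SK}(B(x,r))}{\tau}.
\]
\end{lemma}

\begin{proof}
Take $\nu$ admissible in the definition of $\alpha_{\mu,\SK}(B(x,r))$, and write $\alpha=\alpha_{\mu,\nu}(B(x,r))$ and $c=c_{\mu,\nu}$. If $F$ is Lipschitz and vanishes outside $B(x,3r)$, then
\begin{equation}\label{test}
\Bigl|\int F\,d(\mu-c\nu)\Bigr|\lesssim\alpha\, r^{s+1}\|F\|_{\Lip}.
\end{equation}
Moreover, $c\,\nu(B(x,3r))\le\int\varphi_{x,r}\,d\mu\lesssim r^s$.

Fix $r\le a\le b\le2r$, and put $\psi(t)=\bigl(1-\frac{\dist(t,[a,b])}{\tau r}\bigr)_+$. As $x\in\mathcal S(\nu)$, the image of the measure $K(x-y)|x-y|^s\,d\nu(y)$ under $y\mapsto|x-y|$ is zero. Integrating $t^{-s}\psi(t)$ against this image gives $\int K(x-y)\psi(|x-y|)\,d\nu(y)=0$. Hence, by \eqref{product} and \eqref{test},
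\begin{equation}\label{smoothannulus}
\Bigl|\int K(x-y)\psi(|x-y|)\,d\mu(y)\Bigr|\lesssim\frac\alpha\tau.
\end{equation}

This integral differs from $\int_{a<|x-y|\le b}K(x-y)\,d\mu(y)$ by at most a constant multiple of $r^{-s}\int(g_a+g_b)\,d\mu$, where
\[
g_t(y)=\Bigl(2-\frac{\bigl||x-y|-t\bigr|}{\tau r}\Bigr)_+ .
\]
For $t\in\{a,b\}$, set $\rho=t-2\tau r\in[r/2,2r]$. Then $g_t$ vanishes outside $B(x,(1+8\tau)\rho)\setminus B(x,\rho)$, and $B(x,\rho/2)$ meets $\supp(\nu)$. So \eqref{test} and Assumption \ref{SB} give
\[
\int g_t\,d\mu\lesssim\beta(8\tau)\,c\,\nu(B(x,\rho))+\frac{\alpha r^s}\tau\lesssim\Bigl(\beta(8\tau)+\frac\alpha\tau\Bigr)r^s .
\]
Take the supremum over $a,b$ and then the infimum over $\nu$.
\end{proof}

\section{The main estimate: a series over dyadic scales}\label{series}

\begin{prop}\label{mainprop}
Let $\mu\in\Ms$ be finite. For $j\ge0$, let $H_j:\R^d\to\C^d$ be odd, vanish outside $B(0,2^{-j})$, and satisfy $\|H_j\|_{\Lip}\le2^{j(s+1)}$. Put
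\[
\Delta_j(x)=\int H_j(x-y)\,d\mu(y),\qquad u_n=\sum_{0\le j<n}\Delta_j .
\]
If $\sup_n\|u_n\|_{L^2(\mu)}<\infty$ and $\Delta_j\to0$ $\mu$-almost everywhere, then $u_n$ converges $\mu$-almost everywhere.
\end{prop}

\begin{proof}
Since $H_j(0)=0$, we have $|H_j|\le2^{js}$. The functions $\Delta_j$ satisfy
\begin{align}
|\Delta_j(x)|&\le2^{js}\mu(B(x,2^{-j}))\le1,\label{size}\\
|\Delta_j(x)-\Delta_j(y)|&\le2^{j+1}|x-y|,\label{lip}\\
\Bigl|\int\Delta_j\,\phi\,d\mu\Bigr|&\le2^{-j}\|\phi\|_{\Lip}\,\mu(B),\label{cancel}
\end{align}
where $\phi$ is any Lipschitz function vanishing outside a ball $B$. The first bound is immediate. The second holds because $H_j(x-\cdot)-H_j(y-\cdot)$ vanishes outside two balls of radius $2^{-j}$. For the third, oddness gives
\[
\int\Delta_j\,\phi\,d\mu=\frac12\iint H_j(y-z)\bigl(\phi(y)-\phi(z)\bigr)\,d\mu(z)\,d\mu(y).
\]
The integrand has modulus at most $2^{js}2^{-j}\|\phi\|_{\Lip}$. It vanishes unless $|y-z|<2^{-j}$ and one of $y,z$ lies in $B$, and these pairs form a set of measure at most $2\cdot2^{-js}\mu(B)$.

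\medskip
\noindent\textbf{Step 1: choosing the point.}
Let $f$ be the weak limit in $L^2(\mu)$ of a subsequence of $(u_n)$, and let $h_m=\sup_{j\ge m}|\Delta_j|\le1$. Fix a point $x$ at which $\Delta_j(x)\to0$, and which is a Lebesgue point of $f$ and of every $h_m$. Almost every point has these properties. Write $B_n=B(x,2^{-n})$. For fixed $i\in\mathbb Z$ and $m\ge0$, we have $|\Delta_{n+i}|\le h_m$ once $n$ is large, so
\[
\limsup_{n\to\infty}\frac1{\mu(B_n)}\int_{B_n}|\Delta_{n+i}|\,d\mu\le h_m(x).
\]
Letting $m\to\infty$ gives
\begin{equation}\label{hunt}
\lim_{n\to\infty}\frac1{\mu(B_n)}\int_{B_n}|\Delta_{n+i}|\,d\mu=0\quad\text{for each } i\in\mathbb Z.
\end{equation}

\medskip
\noindent\textbf{Step 2: averaging.}
Let $\phi_n(y)=\min\{1,(2-2^{n+1}|x-y|)_+\}$. Then $\chi_{B_{n+1}}\le\phi_n\le\chi_{B_n}$ and $\|\phi_n\|_{\Lip}\le2^{n+1}$. The series $\sum_j\int\Delta_j\phi_n\,d\mu$ converges by \eqref{cancel}, and by the choice of $f$ its sum is $\int f\phi_n\,d\mu$. Therefore
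\begin{equation}\label{expansion}
\frac1{\mu(B_n)}\int\bigl(f-u_n(x)\bigr)\phi_n\,d\mu=\sum_{i\ge-n}a_{n,i},
\end{equation}
where
\[
a_{n,i}=\frac1{\mu(B_n)}\times
\begin{cases}
\int\bigl(\Delta_{n+i}-\Delta_{n+i}(x)\bigr)\phi_n\,d\mu&\text{if } -n\le i<0,\\[3pt]
\int\Delta_{n+i}\,\phi_n\,d\mu&\text{if } i\ge0.
\end{cases}
\]
By \eqref{lip} for $i<0$ and \eqref{cancel} for $i\ge0$, we have $|a_{n,i}|\le2^{1-|i|}$. For fixed $i$, \eqref{hunt} and $\Delta_{n+i}(x)\to0$ show that $a_{n,i}\to0$ as $n\to\infty$. By dominated convergence, the sum in \eqref{expansion} tends to zero. As $x$ is a Lebesgue point of $f$, the same is true with $f(x)$ in place of $f$ on the left of \eqref{expansion}. Since $\int\phi_n\,d\mu\ge\mu(B_{n+1})$, we conclude that
\begin{equation}\label{key}
\lim_{n\to\infty}\frac{\mu(B_{n+1})}{\mu(B_n)}\,|f(x)-u_n(x)|=0.
\end{equation}

\medskip
\noindent\textbf{Step 3: non-doubling scales.}
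Put $D_n=2^{ns}\mu(B_n)\le1$, and call $n$ \emph{doubling} if $D_{n+1}\ge D_n/2$. If only finitely many $n$ are doubling, then $\sum_nD_n<\infty$, and $u_n(x)$ converges by \eqref{size}.

Otherwise, for large $n$, let $\ell=\ell(n)$ be the largest doubling index not exceeding $n$. Then $\ell\to\infty$ as $n\to\infty$, and $u_\ell(x)\to f(x)$ by \eqref{key}. None of $\ell+1,\dots,n$ is doubling, so $D_{\ell+i}\le2^{1-i}$ for $0\le i\le n-\ell$. Thus \eqref{size} gives
\[
|u_n(x)-u_\ell(x)|\le\sum_{i\ge0}\min\{h_\ell(x),2^{1-i}\}.
\]
The right side tends to zero because $h_\ell(x)\to0$. Hence $u_n(x)\to f(x)$.
\end{proof}

\section{Conclusion: the proofs of Theorems \ref{criterion} and \ref{GenThm}}\label{gluing}

\begin{proof}[Proof of Theorem \ref{criterion}]
Necessity follows from \eqref{PV} with $\sigma=\mu|_{B(0,R)}$, $R\in\mathbb N$, and the Cauchy criterion.

For sufficiency, it is enough to prove \eqref{PV} at $\mu$-almost every point of each ball $B(0,R)$. Restricting $\mu$ to this open ball preserves the growth bound, the $L^2$ boundedness and \eqref{osc}. So we may assume that $\mu$ is finite and, by Lemma \ref{reduce}, that $\sigma=\mu$.

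Let $\theta(t)=\min\{1,(2t-1)_+\}$, and consider the smoothed truncations
\[
v_n(x)=\int K(x-y)\,\theta(2^n|x-y|)\,d\mu(y)=2\int_{1/2}^1T_{2^{-n}t}\,\mu(x)\,dt .
\]
The second expression shows that $\sup_n\|v_n\|_{L^2(\mu)}<\infty$, and that
\begin{equation}\label{sharp}
|v_n(x)-T_r\mu(x)|\le\omega_\mu(x,2^{-n-1})\quad\text{for } 2^{-n-1}\le r\le2^{-n}.
\end{equation}
Put $\Delta_j=v_{j+1}-v_j$. Using \eqref{sharp} with $r=2^{-j-1}$ and $n=j,\,j+1$, we see from \eqref{osc} that $\Delta_j\to0$ $\mu$-almost everywhere. The kernel of $\Delta_j$ is
\[
H_j(z)=K(z)\bigl[\theta(2^{j+1}|z|)-\theta(2^j|z|)\bigr].
\]
It is odd, it vanishes unless $2^{-j-2}<|z|<2^{-j}$, and $\|H_j\|_{\Lip}\lesssim2^{j(s+1)}$ by \eqref{product}. After division by a constant, Proposition \ref{mainprop} applies and shows that $v_n-v_0$ converges $\mu$-almost everywhere. By \eqref{sharp} and \eqref{osc}, so does $T_r\mu$ as $r\to0$.
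\end{proof}

\begin{proof}[Proof of Theorem \ref{GenThm}]
In Lemma \ref{transport}, let $r\to0$ and then $\tau\to0$. This gives \eqref{osc}, and Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}\label{smooth}
Small boundaries are used only to handle sharp truncations. The argument for \eqref{smoothannulus}, applied to $H_j$, gives $|\Delta_j(x)|\lesssim\alpha_{\mu,\SK}(B(x,2^{-j}))$ for an arbitrary collection $\SK$. So if $\mu$ is finite and Assumption \ref{SB} is dropped from Theorem \ref{GenThm}, then Proposition \ref{mainprop} still shows that $v_n$ converges $\mu$-almost everywhere. In particular, this holds when $\SK$ is the class of all symmetric measures. We make no claim about sharp truncations in that generality.
\end{remark}

\end{document}
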